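\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\XX}{\mathbb X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Rough Tolls and Extended Mean Field Games]{Rough Tolls Restore Existence in Extended Finite State Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

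\begin{abstract}
Carmona and Wang proved that a finite state mean field game with interaction through the controls has an equilibrium if the Hamiltonian has a unique Lipschitz minimizer which does not depend on the law of the controls. We show that this hypothesis can be deleted for generic running costs. The cost is perturbed by a toll which does not depend on the population. A mixed Markov equilibrium exists for a residual set of tolls that are $\gamma$-H\"older in time, for every $\gamma<1$, and this fails for $\gamma=1$. For finite action sets, and for convex models, almost every fractional Brownian path of any Hurst index $h$ is a suitable toll, and in the convex case the equilibrium is pure. With at least three states, a single $d$-dimensional path serves all games with Lipschitz incentives exactly when $h\le 1/(d-1)$.
\end{abstract}
\maketitle

\section{Introduction}

The theory of continuous-time mean field games with finitely many states goes back to \cite{GMS}. When the players interact only through their states, equilibria in relaxed strategies exist without convexity assumptions, see \cite{CF,DGG}. In \cite{CW}, Carmona and Wang introduced a weak formulation in which rates and costs also depend on the law of the controls. Their existence result \cite[Theorem 4.1]{CW} assumes Lipschitz coefficients. It also requires, in \cite[Assumption 3.4]{CW}, that the minimizer of the Hamiltonian be unique, Lipschitz, and independent of the law of the controls. A player therefore cannot react directly to what the others are currently doing.

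\vspace{3mm}
Without this requirement the population plays a static game at each instant. That game may have a continuum of equilibria and no continuous selection of them. Relaxing the strategies does not help, because the coefficients are nonlinear in the law of the controls. In diffusion models the difficulty is usually excluded by separability, as in \cite{CL}, or by monotonicity or contraction conditions which make the static equilibrium unique, as in \cite{CaL,Ko,JM,LLLM}. Djete \cite{Dj} obtains measure-valued and approximate equilibria under a separability condition, and \cite{HS} develops the weak formulation for unbounded controls.

\vspace{3mm}
In this paper we make no assumption on the static games. Instead we add to the running cost an arbitrarily small \emph{toll} $w(t,i,a)$, depending only on time and on the player's own state and action. The dynamics and the interaction are unchanged. We obtain three results. First, under the Lipschitz assumptions of \cite{CW} alone, a mixed equilibrium exists for a generic toll of any H\"older exponent $\gamma<1$ in time (Theorem \ref{th:generic}). The action set is any compact set, the rates may vanish, and the coefficients may depend on the joint law of state and control. Second, for finite action sets and for convex models, almost every fractional Brownian price path will do, whatever its Hurst index and amplitude (Theorem \ref{th:fbm}). Third, we find the exact range of Hurst indices for which the path can be chosen independently of the game (Theorems \ref{th:fbm} and \ref{th:universal}).

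\vspace{3mm}
The exceptional set of tolls cannot be removed. Theorem \ref{th:lip} gives a game satisfying all the other assumptions of \cite[Theorem 4.1]{CW} which has no equilibrium, pure or mixed, for any toll of small Lipschitz norm, the zero toll included. Throughout, the toll is a deterministic function known to the players. It is not a common noise.

\vspace{3mm}
Several ideas come from other work. Levy \cite{Le} used irregular time dependence to construct a continuous-time stochastic game without Markov equilibria, and Theorem \ref{th:lip} borrows this device. Generic existence for nonconvex optimal control is surveyed in \cite{Za}. Applying Schauder's theorem to a selection which is continuous only along admissible paths is Bressan's idea \cite{Br}. We describe static equilibria by Nash's map \cite{Na} and by the parametrization of \cite{KM,Ro}. Our main estimate, Lemma \ref{le:avoid}, is a result on regularization by noise in the spirit of \cite{Da,CG,GG}. It is closest to \cite[Lemma 3.3]{Da}, which treats Lipschitz translations of a small set. We need hypersurfaces which also deform, and we use a telescoping argument akin to the local entropy averages of \cite{HoS}.

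\vspace{3mm}
Section 2 describes the model. Section 3 solves the problem of a single player and introduces the static games. The existence theorems are stated and proved in Section 4, and Section 5 shows that their ranges of exponents are optimal. Two results on Lipschitz hypersurfaces are proved in the appendix.

\section{The Weak Formulation with Tolls}

\subsection{Notations}
Let $E=\{1,\dots,m\}$ with $m\ge2$, let $\cS$ be the simplex of probability vectors on $E$, and let $A\subset\R^l$ be compact. The spaces $\cP(A)$ and $\cP(E\times A)$ carry the $1$-Wasserstein distance. The marginals of $\mu\in\cP(E\times A)$ are denoted by $p$ and $\nu$. For $p\in\cS$ and $\pi\in\cP(A)^m$ we set $(p\otimes\pi)(i,da)=p_i\pi_i(da)$, which is Lipschitz in $(p,\pi)$. The Lebesgue measure of a set $B$ is $|B|$.

\subsection{Controlled probability measure}
The following assumption is always in force.

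\begin{hypothesis}\label{hy:main}
The rates $q(t,i,j,a,\mu)$ and the running cost $f(t,i,a,\mu)$ are bounded and Borel, and Lipschitz in $(a,\mu)$ uniformly in $t\in[0,T]$. We have $q\ge0$ for $i\ne j$, and $\sum_jq(t,i,j,a,\mu)=0$. The terminal cost $g:E\times\cS\to\R$ is continuous.
\end{hypothesis}

This contains Assumptions 2.2 and 2.7 of \cite{CW}, read with the measurability and boundedness in time that are implicit there.

Let $X$ be the canonical c\`adl\`ag process with values in $E$, with its natural filtration. Under the reference measure $\PP$ it is a Markov chain with initial law $p^\circ$ and all jump rates equal to $1$. A \emph{strategy} is a predictable process $\alpha$ with values in $\cP(A)$. It is \emph{pure} if its values are Dirac masses, and \emph{Markov} if $\alpha_t=\pi_{t,X_{t-}}$ for a Borel map $\pi:[0,T]\to\cP(A)^m$. Given a Borel flow $\mu=(\mu_t)$, put $\lambda^j_t=\int q(t,X_{t-},j,a,\mu_t)\alpha_t(da)$ and
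\[
\frac{d\QQ^{\alpha,\mu}}{d\PP}=\exp\Big(\int_0^T\sum_{j\ne X_{t-}}(1-\lambda_t^j)\,dt\Big)\prod_{t:\,X_t\ne X_{t-}}\lambda_t^{X_t}.
\]
The $\lambda^j$ are bounded. By Girsanov's theorem for point processes, $\QQ^{\alpha,\mu}$ is a probability under which $X_0$ has law $p^\circ$ and $X$ jumps to $j$ with intensity $\lambda^j$.

\subsection{Tolls and equilibria}
A \emph{toll} is a continuous function $w$ on $[0,T]\times E\times A$. The cost of a player is
\[
J^w(\alpha,\mu)=\EE^{\QQ^{\alpha,\mu}}\Big[\int_0^T\!\!\int_A\big(f(t,X_t,a,\mu_t)+w(t,X_t,a)\big)\alpha_t(da)\,dt+g(X_T,p_T)\Big].
\]

\begin{definition}
A pair $(\alpha,\mu)$ is an \emph{equilibrium for the toll $w$} if $\alpha$ minimizes $J^w(\cdot,\mu)$ among all strategies, and $\mu_t(i,da)=\EE^{\QQ^{\alpha,\mu}}[\one_{X_t=i}\,\alpha_t(da)]$ for all $t$ and $i$.
\end{definition}

When the coefficients depend only on $(p,\nu)$, a pure equilibrium is an equilibrium in the sense of \cite[Definition 2.8]{CW} for the running cost $f+w$. For $\gamma\in[0,1]$, let $\cT^\gamma$ be the Banach space of tolls obtained by completing the Lipschitz functions in the norm
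\[
\|w\|_\gamma=\sup|w|+\sup_{s\ne t,\,i,\,a}\frac{|w(t,i,a)-w(s,i,a)|}{|t-s|^\gamma}.
\]
In particular $\cT^0$ consists of all tolls, with the uniform topology.

\section{Individual Player's Optimization Problem}

\subsection{Hamiltonian}
For $z\in\R^m$ we define
\[
H_i^w(t,z,a,\mu)=f(t,i,a,\mu)+w(t,i,a)+\sum_jq(t,i,j,a,\mu)z_j .
\]
For $x=(p,z)\in\cS\times\R^m$, a \emph{static equilibrium} at $(t,x)$ is a $\pi\in\cP(A)^m$ such that each $\pi_i$ is carried by the minimizers of $H^w_i(t,z,\cdot,p\otimes\pi)$. We denote the set of static equilibria by $\cN^w(t,x)$.

\subsection{Characterization of equilibria}

\begin{lemma}\label{le:verif}
(i) Let $(\alpha,\mu)$ be an equilibrium. Then $p$ is Lipschitz, with $\dot p_j=\int q(t,i,j,a,\mu_t)\mu_t(di,da)$. Moreover there is a path $z$ such that, for a.e.\ $t$, each $\mu_t(i,\cdot)$ is carried by the minimizers of $H^w_i(t,z_t,\cdot,\mu_t)$.

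(ii) Let $x=(p,z)$ be a Lipschitz path and let $\pi$ be Borel, with $\pi_t\in\cN^w(t,x_t)$ a.e. Put $\mu_t=p_t\otimes\pi_t$ and
\begin{equation}\label{eq:Qc}
\begin{aligned}
Q_t(i,j)&=\int q(t,i,j,a,\mu_t)\,\pi_{t,i}(da),\\
c_t(i)&=\int\big(f(t,i,a,\mu_t)+w(t,i,a)\big)\,\pi_{t,i}(da).
\end{aligned}
\end{equation}
If $\dot p=pQ$, $p_0=p^\circ$, $-\dot z=c+Qz$ and $z_T=g(\cdot,p_T)$, then $\pi$ defines a Markov equilibrium.
\end{lemma}

\begin{proof}
Given a flow $\mu$, the system $-\dot z_i=\min_aH_i^w(t,z,a,\mu_t)$, $z_T=g(\cdot,p_T)$, has a unique solution, since its right side is Lipschitz in $z$. For every strategy, Dynkin's formula gives
\[
J^w(\alpha,\mu)=p^\circ\cdot z_0+\EE^{\QQ^{\alpha,\mu}}\!\int_0^T\!\Big(\int H^w_{X_t}(t,z_t,a,\mu_t)\alpha_t(da)-\min_aH^w_{X_t}(t,z_t,a,\mu_t)\Big)dt .
\]
The integrand is nonnegative, and it vanishes for a Borel selection of minimizers. So $\alpha$ is optimal if and only if the integrand vanishes $dt\otimes\QQ^{\alpha,\mu}$-a.e. Together with Dynkin's formula for $\one_{X_t=j}$, this proves (i).

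In (ii), $z$ solves the system above, so the Markov strategy is optimal. The law of $X_t$ solves the same linear equation as $p_t$, and hence equals it. Consistency follows because $X_t=X_{t-}$ a.s.\ for each $t$.
\end{proof}

\section{Existence of Nash Equilibria}

Our first result needs nothing beyond Assumption \ref{hy:main}.

\begin{theorem}\label{th:generic}
Let $q,f$ be given and let $0\le\gamma<1$. There is a dense $G_\delta$ set of tolls $w\in\cT^\gamma$ for which the game has a Markov equilibrium, for every $p^\circ$ and every $g$.
\end{theorem}

For two classes of models the toll can be prescribed explicitly.

\begin{hypothesis}\label{hy:FC}
One of the following holds.

(F) $A$ is finite. We then label its elements so that $A=\{0,e_1,\dots,e_l\}\subset\R^l$.

(C) $A$ is convex with nonempty interior, $q$ is affine in $a$, and $f$ is convex and differentiable in $a$. The gradients $\nabla_aq$, $\nabla_af$ are bounded, and Lipschitz in $(a,\mu)$ uniformly in $t$.
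\end{hypothesis}

In both cases we put $d=ml$. A continuous path $W=(W^1,\dots,W^m)$ in $\R^d$ is identified with the toll $w(t,i,a)=W_t^i\cdot a$. We say that the game has \emph{Lipschitz incentives} if the following are also uniformly Lipschitz in $t$: in case (F), the differences between the values of $q$, and of $f$, at two actions; in case (C), the gradients $\nabla_aq$ and $\nabla_af$.

\begin{theorem}\label{th:fbm}
Let $W$ be a $d$-dimensional fractional Brownian motion with independent components and Hurst index $h\in(0,1)$.

(i) Let $q,f$ satisfy Assumption \ref{hy:FC}. Almost surely, for all $\varepsilon\neq0$, $p^\circ$ and $g$, the game has a Markov equilibrium for the toll $\varepsilon W$. In case (C) it has a pure Markov equilibrium.

(ii) If $(d-1)h\le1$, the exceptional null set can be chosen to be the same for all such games with Lipschitz incentives.
\end{theorem}

Some regularity in time is needed in (ii), since otherwise $f$ could cancel the toll.

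The proofs have three steps. We fix countably many walls in the space of static strategies, and select a static equilibrium which is continuous as long as no equilibrium lies on a wall. We then show that this is enough for Schauder's theorem, provided that along each Lipschitz path $(p_t,z_t)$ the walls are occupied only at a null set of times. Finally, in finite dimension the tolls which put an equilibrium on a wall lie on Lipschitz hypersurfaces, and a rough path spends no time on them.

\subsection{Selecting a fixed point}
Let $U$ be a nonempty compact convex subset of a normed space. We use the fixed point index \cite[\S12]{GD}. It assigns an integer $\operatorname{ind}(\phi,O)$ to each $\phi\in C(U,U)$ and each relatively open $O\subset U$ with no fixed point of $\phi$ on $\partial O$. It equals $1$ for $O=U$. It is additive over disjoint open subsets of $O$ containing all the fixed points in $O$, and invariant under homotopies without fixed points on $\partial O$. If it is nonzero, then $O$ contains a fixed point.

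A \emph{system of walls} is a sequence of continuous functions $\ell_k:U\to\R$ such that, whenever $u\neq u'$, we have $\ell_k(u)\ell_k(u')<0$ for some $k$. The walls are the sets $\{\ell_k=0\}$. We call $\phi$ \emph{regular} if it has no fixed point on any wall, or if it has only one fixed point.

\begin{lemma}\label{le:select}
There is a map $\mathsf s:C(U,U)\to U$ such that $\mathsf s(\phi)$ is a fixed point of $\phi$ and $\mathsf s$ is continuous at every regular $\phi$.
\end{lemma}

\begin{proof}
Put $O_0=U$. As long as $\phi$ has no fixed point on the first $n$ walls, let $O_n=O_{n-1}\cap\{\ell_n>0\}$ if this set has nonzero index, and $O_n=O_{n-1}\cap\{\ell_n<0\}$ otherwise. By additivity every $O_n$ has nonzero index. The fixed points in $O_n$ therefore form a decreasing sequence of nonempty compact sets. Choose $\mathsf s(\phi)$ in their intersection, whether the sequence is finite or not.

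Suppose that $\phi$ has no fixed point on any wall. Then $\bigcap_n\overline{O_n}=\{\mathsf s(\phi)\}$ by the separation property, so $\operatorname{diam}O_n\to0$. Fix $n$. If $\psi$ is close enough to $\phi$, the linear homotopy between them has no fixed point on the first $n$ walls. Hence $\psi$ produces the same sets $O_1,\dots,O_n$, and $\mathsf s(\psi)\in O_n$. This proves continuity at $\phi$. At a map with only one fixed point, every selection is continuous by compactness.
\end{proof}

\subsection{Mapping fixed points}
Let $\XX_R=\cS\times[-R,R]^m$, and let $\cK_R$ be the compact convex set of $R$-Lipschitz paths from $[0,T]$ to $\XX_R$. A \emph{representation} on $\XX_R$ consists of a set $U$ as above, a continuous map $\iota:U\to\cP(A)^m$, and a map $\Phi:[0,T]\times\XX_R\times U\to U$, Borel in $t$ and continuous in $(x,u)$, such that $\iota$ sends the fixed points of $\Phi(t,x,\cdot)$ into $\cN^w(t,x)$.

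\begin{proposition}\label{pr:schauder}
Suppose that for each integer $R\ge1$ there are a representation and a system of walls such that, for every $x\in\cK_R$, the map $\Phi(t,x_t,\cdot)$ is regular for a.e.\ $t$. Then for all $p^\circ$ and $g$ there is a Markov equilibrium with $\pi_t\in\iota(U)$.
\end{proposition}

\begin{proof}
For $x=(p,z)\in\cK_R$ put $\pi_t^x=\iota(\mathsf s(\Phi(t,x_t,\cdot)))$. The map $t\mapsto\Phi(t,x_t,\cdot)\in C(U,U)$ is Borel, and a.e.\ its value is a continuity point of $\mathsf s$. So $\pi^x$ has a Borel version with values in $\iota(U)$. Moreover $x^n\to x$ implies $\pi^{x^n}_t\to\pi_t^x$ for a.e.\ $t$. Define $Q,c$ by \eqref{eq:Qc} and solve the linear equations
\[
\dot{\tilde p}=\tilde pQ,\quad\tilde p_0=p^\circ,\qquad-\dot{\tilde z}=c+Q\tilde z,\quad\tilde z_T=g(\cdot,p_T).
\]
Since $Q_t$ is a rate matrix, $\tilde p_t\in\cS$ and $|\tilde z_t|_\infty\le\sup|g|+T\sup|f+w|$. The derivatives are then bounded independently of $R$. So for large $R$ the map $x\mapsto(\tilde p,\tilde z)$ sends $\cK_R$ to itself. By dominated convergence $(Q,c)\in L^1$ depends continuously on $x$, and the map is continuous by Gronwall's lemma. Schauder's theorem gives a fixed point, to which Lemma \ref{le:verif}(ii) applies.
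\end{proof}

Nash's map always provides a representation. Take $U=\cP(A)^m$, $\iota=\mathrm{id}$, and a probability $\lambda$ with support $A$. Writing $H_i(a)$ for $H_i^w(t,z,a,p\otimes\pi)$, set
\begin{equation}\label{eq:nash}
\Phi_i(t,x,\pi)=\frac{\pi_i+\varrho_i}{1+\varrho_i(A)},\qquad \varrho_i(da)=\Big(\int H_i\,d\pi_i-H_i(a)\Big)^+\lambda(da).
\end{equation}
At a fixed point $\varrho_i=\varrho_i(A)\pi_i$. This forces $\varrho_i=0$, since $\pi_i$ cannot be carried by $\{H_i<\int H_i\,d\pi_i\}$. As $H_i$ is continuous and $\lambda$ has full support, $\varrho_i=0$ means that $\int H_i\,d\pi_i=\min H_i$. So the fixed points are exactly the static equilibria.

\begin{remark}
Under \cite[Assumption 3.4]{CW} the static equilibrium is unique and pure. Proposition \ref{pr:schauder} with $w=0$ therefore contains \cite[Theorem 4.1]{CW}.
\end{remark}

\subsection{Avoiding the walls}
The next lemma is proved in the appendix. The path $x$ in part (i) may depend on the whole trajectory of $W$, as the equilibrium does.

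\begin{lemma}\label{le:avoid}
Let $W$ be a fractional Brownian motion in $\R^d$, $d\ge1$, with index $h\in(0,1)$, and let $Y=[0,1]^{d-1}$.

(i) Let $\XX$ be a compact subset of a Euclidean space. Let $\Gamma:[0,T]\times\XX\times Y\to\R^d$ be Borel, and Lipschitz in $(x,y)$ uniformly in $t$. Almost surely, for every Lipschitz path $x$ in $\XX$, we have $W_t\notin\Gamma(t,x_t,Y)$ for a.e.\ $t$.

(ii) Let $(d-1)h\le1$. Almost surely, for every Lipschitz map $\Gamma:[0,T]\times Y\to\R^d$, we have $W_t\notin\Gamma(t,Y)$ for a.e.\ $t$.
\end{lemma}

Under Assumption \ref{hy:FC}, let $\Delta=(\operatorname{conv}A)^m\subset\R^d$ and let $\Pi$ be the Euclidean projection onto $\Delta$. For $u\in\Delta$ define $\pi^u\in\cP(A)^m$ and $v(t,x,u)\in\R^d$ as follows, with $\mu=p\otimes\pi^u$.
\begin{itemize}
\item In case (F), $\pi_i^u$ is the probability on $A$ with mean $u_i$, and $v_i$ has coordinates $H^0_i(t,z,e_k,\mu)-H^0_i(t,z,0,\mu)$.
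\item In case (C), $\pi_i^u=\delta_{u_i}$ and $v_i=\nabla_aH_i^0(t,z,u_i,\mu)$.
\end{itemize}
On $\XX_R\times\Delta$ the map $v$ is bounded and Lipschitz, uniformly in $t$. For the toll $\varepsilon W$, the profile $\pi^u$ is a static equilibrium if and only if $(v(t,x,u)+\varepsilon W_t)\cdot(u'-u)\ge0$ for all $u'\in\Delta$. By the characterization of the projection, this holds if and only if $u=\Pi(y)$ for a solution $y\in\R^d$ of
\begin{equation}\label{eq:normal}
y=\Pi(y)-v(t,x,\Pi(y))-\varepsilon W_t .
\end{equation}

\begin{lemma}\label{le:plane}
Let $Z$ be a hyperplane of $\R^d$. Almost surely, for all $\varepsilon\ne0$, all $R$ and all $x\in\cK_R$, equation \eqref{eq:normal} at $(t,x_t)$ has no solution in $Z$ for a.e.\ $t$. If $(d-1)h\le1$, one null set serves all games with Lipschitz incentives.
\end{lemma}

\begin{proof}
The equation reads $W_t=\varepsilon^{-1}\big(\Pi(y)-y-v(t,x_t,\Pi(y))\big)$. Cover $Z$ by countably many unit cubes and apply Lemma \ref{le:avoid}(i), treating $\varepsilon^{-1}\in[-R,R]$ as an extra constant coordinate of the path. With Lipschitz incentives the right side is Lipschitz in $(t,y)$, and Lemma \ref{le:avoid}(ii) applies.
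\end{proof}

\subsection{Proofs of the existence theorems}

\begin{proof}[Proof of Theorem \ref{th:fbm}]
Fix a path $W$ for which Lemma \ref{le:plane} holds for all the hyperplanes $\{y_k=c\}$ with $c$ rational. Let $\Phi(t,x,y)$ be the right side of \eqref{eq:normal}. Let $U$ be a cube containing all its values for $x\in\XX_R$, and let $\iota(y)=\pi^{\Pi(y)}$. This is a representation, and the functions $y_k-c$ form a system of walls. Proposition \ref{pr:schauder} applies. In case (C), $\iota(U)$ consists of pure profiles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
We use the representation \eqref{eq:nash}. Let $(\varphi_n)$ be dense in $C(A)$. For each $n$, only countably many level sets of $\varphi_n$ have interior points relative to $A$. Choose a countable dense set $D\subset\R$ avoiding all these levels. The functions $\ell(\pi)=\int\varphi_n\,d\pi_i-c$, with $c\in D$, form a system of walls.

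Fix $R$ and one such $\ell$, and put
\[
B(w,x)=\{t:\ \cN^w(t,x_t)\cap\{\ell=0\}\ne\emptyset\},\qquad \mathfrak m(w)=\sup_{x\in\cK_R}|B(w,x)| .
\]
The set $B(w,x)$ is Borel, because the maps with a fixed point on $\{\ell=0\}$ form a closed subset of $C(U,U)$. We show that $\{\mathfrak m=0\}$ is a dense $G_\delta$ in $\cT^\gamma$. There are countably many pairs $(R,\ell)$, so Baire's theorem and Proposition \ref{pr:schauder} will then finish the proof.

\vspace{2mm}
\noindent\emph{Step 1.} Let $w^n\to w$ and $x^n\to x$. A limit of static equilibria is a static equilibrium, so by compactness $\limsup_nB(w^n,x^n)\subset B(w,x)$. Fatou's lemma and the compactness of $\cK_R$ show that $\mathfrak m$ is upper semicontinuous. Hence $\{\mathfrak m=0\}$ is a $G_\delta$.

\vspace{2mm}
\noindent\emph{Step 2.} Let $w_0$ be a Lipschitz toll and let $\delta>0$. Let $L$ be a Lipschitz constant in $a$ for all $H_i^{w_0}$ with $|z|_\infty\le R$. By the choice of $D$, there is a finite $\delta$-net $A_0=\{a_0,\dots,a_N\}$ of $A$ on which $\varphi_n\neq c$. Take Lipschitz functions $\chi_k$ with $\chi_k(a_j)=\one_{j=k}$, and a fractional Brownian motion $W$ in $\R^{mN}$ with index $h\in(\gamma,1)$. Set
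\[
w(t,i,a)=w_0(t,i,a)+(L+1)\operatorname{dist}(a,A_0)+\varepsilon\sum_{k=1}^NW_t^{i,k}\chi_k(a).
\]
Almost surely $w\in\cT^\gamma$ and $\|w-w_0\|_\gamma\le(L+1)\delta+O(\varepsilon)$. For small $\varepsilon>0$ the last term is $\frac12$-Lipschitz in $a$. Replacing $a\notin A_0$ by a nearest point of $A_0$ then strictly decreases $H_i^w$. So every static equilibrium on $\XX_R$ is a static equilibrium of the game of type (F) with action set $A_0$, running cost $f+w_0$ and toll $\varepsilon W$.

\vspace{2mm}
\noindent\emph{Step 3.} If $N=0$, no such equilibrium lies on the wall. Otherwise $\Delta$ is a polytope, and $\bar\ell(u)=\ell(\pi^u)$ is an affine function which vanishes at no vertex. If $\Pi(y)$ lies in the relative interior of a face $F$, then $\Pi(y)=\Pi_F(y)$, where $\Pi_F$ is the orthogonal projection onto the affine hull of $F$. The affine function $\bar\ell\circ\Pi_F$ is not identically zero. Thus $\{\bar\ell\circ\Pi=0\}$ lies in finitely many hyperplanes. By Lemma \ref{le:plane}, almost surely $\mathfrak m(w)=0$ for all small $\varepsilon>0$. This proves density.
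\end{proof}

\begin{remark}
Mixed strategies cannot be avoided in Theorem \ref{th:generic}. Take $A=\{0,1\}$, constant rates, $p^\circ=\delta_1$ and $f=a(\nu(\{1\})-\frac12)$. Under a pure strategy, the players who have not yet jumped all use the same action. For small $t$ their mass exceeds $\frac34$, so this action is not optimal if $\sup|w|<\frac18$.
\end{remark}

\section{Games without Equilibria}

In both examples $g=0$, $p^\circ$ is uniform, and $q(t,i,j,a,\mu)=\rho_j(t,\mu)$ for $i\neq j$, with $\sum_j\rho_j=m$. Put $y_j=p_j-1/m$. By Lemma \ref{le:verif}(i), in an equilibrium
\begin{equation}\label{eq:y}
\dot y_j=\rho_j-1-my_j,\qquad y_j(0)=0,
\end{equation}
and for a.e.\ $t$ the actions in use minimize $f+w$.

We fix a continuous function $\beta:\R\to\R$, with $\beta(0)=0$, which agrees with no Lipschitz function on a set of positive measure. Almost every Brownian path has this property, by Lemma \ref{le:avoid}(ii) with $d=1$.

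\subsection{Lipschitz tolls}

\begin{theorem}\label{th:lip}
For every $T>0$ there is a game with $m=3$ and $A=\{0,1\}$, satisfying Assumptions 2.2 and 2.7 of \cite{CW} and continuous in time, which has no equilibrium for any toll with $\|w\|_1\le\delta:=\min(1,T)/100$.
\end{theorem}

\begin{proof}
Write $u=\nu(\{1\})$ and set
\[
\rho_1=\tfrac56+u,\qquad\rho_2=1+\tfrac12u(p_1-u),\qquad\rho_3=3-\rho_1-\rho_2 .
\]
These rates are at least $1/24$. Let $f=a(y_1+\beta(t)y_2)$ in state $1$, and $f=a$ in states $2$ and $3$. The function $\vartheta(t)=w(t,1,1)-w(t,1,0)$ satisfies $|\vartheta|,|\dot\vartheta|\le2\delta$.

Suppose that there is an equilibrium, and put $e=y_1+\beta y_2+\vartheta$. Only action $0$ is used in states $2$ and $3$. So a.e.\ we have $0\le u\le p_1$, with $u=0$ where $e>0$ and $u=p_1$ where $e<0$. In particular $y_2\ge0$ by \eqref{eq:y}.

On $\{e=0,\ y_2\ge1/n\}$ the function $\beta$ agrees with the Lipschitz function $-(y_1+\vartheta)/\max(y_2,1/n)$. Hence $e\ne0$ a.e.\ on $\{y_2>0\}$, and there $\dot y_2=-3y_2$. It follows that $y_2\equiv0$, and then that $u\in\{0,p_1\}$ a.e.

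Now $e=y_1+\vartheta$ is Lipschitz, and \eqref{eq:y} gives, a.e.,
\[
\dot e\le-3e-\tfrac16+8\delta\quad\text{where }u=0,\qquad\dot e\ge-2e+\tfrac16-6\delta\quad\text{where }u=p_1 .
\]
Since $\dot e=0$ a.e.\ on $\{e=0\}$, that set is null. Therefore $\frac d{dt}|e|\le-\frac1{12}$ a.e., and $|e(T)|\le2\delta-T/12<0$, which is absurd.
\end{proof}

\subsection{Tolls chosen independently of the game}
The next result shows that Theorem \ref{th:fbm}(ii) fails for every $h>1/(d-1)$ when $m\ge3$.

\begin{theorem}\label{th:universal}
Let $m\ge3$, let $A$ be as in (F) or (C) with $l\ge1$, and let $W:[0,T]\to\R^d$ be $\gamma$-H\"older with $\gamma>1/(d-1)$. There is a game with Lipschitz incentives, satisfying Assumption \ref{hy:FC}, which has no equilibrium for the toll $W$.
\end{theorem}

The interaction will cancel the roughness of the toll by means of the following lemma, proved in the appendix.

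\begin{lemma}\label{le:flat}
Let $d\ge3$ and let $\omega:[0,T]\to\R^d$ be $\gamma$-H\"older with $\gamma>1/(d-1)$. There are a Borel set $B$ with $|B|>0$ and a Lipschitz map $\Psi:\R^d\to\R^d$, with $\Psi-\mathrm{id}$ bounded, such that $\Psi^{-1}(\omega(B))\subset\R^{d-1}\times\{0\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:universal}]
Apply the lemma to $\omega=-W$. Let $\phi(y_1,y_2)$ be the distance to the curve $\{y_1=\beta(y_2)\}$, multiplied by the sign of $y_1-\beta(y_2)$. This function is Lipschitz. Fix an interior point $u^\circ$ of $\Delta$ and a large number $\Lambda$. Define Lipschitz functions of $\mu$ by
\[
u_i=\frac{\int a\,\mu(i,da)}{\max(p_i,1/(2m))},\qquad\eta=\Lambda(u-u^\circ)\in\R^d,\qquad\theta=\max(-1,\min(1,\eta_d)),
\]
\[
V=\Psi\big(\eta_1,\dots,\eta_{d-1},\ \eta_d-\theta+\phi(y_1,y_2)\big)\in(\R^l)^m .
\]
Let $f(i,a,\mu)=V_i\cdot a$, and take
\[
\rho_1=1+\tfrac14\one_B(t)\,\theta,\qquad\rho_2=1+\tfrac14\one_B(t)(1-\theta^2),\qquad\rho_3=3-\rho_1-\rho_2,
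\]
with $\rho_j=1$ for $j>3$. The cost does not depend on time and the rates do not depend on the player's action, so the incentives are Lipschitz.

Suppose that there is an equilibrium. All rates are at least $\frac12$, so $p_i\ge1/(2m)$ and $u_i$ is the mean action in state $i$. Thus $(V+W_t)\cdot(u'-u)\ge0$ for all $u'\in\Delta$, for a.e.\ $t$. We have $|V+W_t-\eta|\le C_0$, with $C_0$ independent of $\Lambda$. The choice $u'=u^\circ$ therefore gives $|\eta|\le C_0$. For large $\Lambda$ the point $u$ is then interior to $\Delta$, so $V=-W_t$. By the lemma, $\eta_d-\theta=-\phi$ a.e.\ on $B$. Consequently
\begin{equation}\label{eq:relay}
\theta=-\operatorname{sign}(y_1-\beta(y_2))\qquad\text{a.e.\ on }B\cap\{y_1\ne\beta(y_2)\}.
\end{equation}

The set $\{t:y_1=\beta(y_2),\ \dot y_2>0\}$ is null. Otherwise $t\mapsto y_2(t)$ would be bi-Lipschitz on a compact subset of positive measure, and $\beta$ would be Lipschitz on its image. On $\{y_1\ne\beta(y_2)\}$, equations \eqref{eq:y} and \eqref{eq:relay} give $\dot y_2=-my_2$ a.e. Since $y_2\ge0$, we conclude that $y_2\equiv0$, and so $\theta^2=1$ a.e.\ on $B$. But now \eqref{eq:relay} gives $y_1\dot y_1\le0$ a.e. Hence $y_1\equiv0$ and $\theta=0$ a.e.\ on $B$, a contradiction.
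\end{proof}

\appendix
\section{Rough Paths and Lipschitz Hypersurfaces}

\subsection{Proof of Lemma \ref{le:avoid}}
Let $L$ be the Lipschitz constant of $\Gamma$. Write $\Gamma_t$ for $\Gamma(t,x_t,\cdot)$ in (i) and for $\Gamma(t,\cdot)$ in (ii). We must show that $B=\{t:W_t\in\Gamma_t(Y)\}$ is null. When $d=1$, $Y$ is a point of mass one. Constants $C_d$ depend only on $d$.

\vspace{2mm}
\noindent\emph{Step 1: two inequalities.} Fix an integer $K\ge2$ and put $r_n=K^{-n}$. For continuous $G:Y\to\R^d$ let
\[
M_r(G,\xi)=\int_Ye^{-|G(y)-\xi|/r}dy,\qquad\kappa_n(G,\xi)=\frac{M_{r_{n+1}}(G,\xi)}{M_{r_n}(G,\xi)}\in(0,1].
\]
Changing $G$ uniformly by at most $br_{n+1}$ changes $\kappa_n$ by a factor at most $e^{2b}$. For $t\in B$ and $r\le1$ we have $M_r(\Gamma_t,W_t)\ge cr^{d-1}$, because $\Gamma_t$ is Lipschitz. Since $M_1\le1$, it follows that $\prod_{n<N}\kappa_n(\Gamma_t,W_t)\ge cK^{-N(d-1)}$ on $B$. So for any $s>d-1$,
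\begin{equation}\label{eq:tele}
(s-d+1)|B|\log K\le\liminf_{N\to\infty}\frac1N\sum_{n<N}\int_0^T\log\big(1+K^s\kappa_n(\Gamma_t,W_t)\big)dt .
\end{equation}
It suffices to bound the right side along a sequence $K\to\infty$.

For $\zeta\in\R^d$, let $\lambda$ be the probability on $Y$ with density proportional to $e^{-|G(y)-\zeta|/r_n}$. The triangle inequality, used in the numerator and the denominator, gives for all $\xi$
\begin{equation}\label{eq:ratio}
\kappa_n(G,\xi)\le e^{2|\xi-\zeta|/r_n}\int_Ye^{-(K-1)|G(y)-\xi|/r_n}\lambda(dy).
\end{equation}

\vspace{2mm}
\noindent\emph{Step 2: proof of (i).} Let $\mathcal Z$ be a standard Gaussian vector. Its density multiplied by $e^{2|\cdot|}$ is bounded, so \eqref{eq:ratio} yields
\begin{equation}\label{eq:gauss}
\EE\big[K^d\kappa_n(G,\zeta+r_n\mathcal Z)\big]\le C_d\qquad\text{for all }G,\zeta,n,K.
\end{equation}
By the Mandelbrot--Van Ness representation \cite{MV}, $W$ is adapted to a filtration $(\cG_t)$ with the following property. For $0<\tau\le t$, $W_t$ is the sum of a $\cG_{t-\tau}$-measurable vector and of $c_h\tau^h\mathcal Z$, with $\mathcal Z$ standard Gaussian and independent of $\cG_{t-\tau}$. Define $\tau_n$ by $c_h\tau_n^h=r_n$. For a fixed point $\bar x\in\XX$, the process $R_t=K^d\kappa_n(\Gamma(t,\bar x,\cdot),W_t)$ takes values in $[0,K^d]$, and $\EE[R_t\mid\cG_{t-\tau_n}]\le C_d$ by \eqref{eq:gauss}.

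Divide $[0,T]$ into $K^{n+1}$ equal intervals $I$. Cut each $I$ into consecutive blocks $[t_{j-1},t_j]$ of length $\tau_n$, the last one possibly shorter, and let $S_j$ be the integral of $R$ over block $j$. Then $S_j$ is $\cG_{t_j}$-measurable, and $\EE[S_j\mid\cG_{t_{j-2}}]\le C_d(t_j-t_{j-1})$ for $j\ge2$. For large $n$ we also have $S_j\le K^d\tau_n\le|I|$ for all $j$. Azuma's inequality, applied separately to the even and the odd $j\ge2$, gives
\[
\PP\Big(\int_IR_t\,dt>(C_d+3)|I|\Big)\le2\exp\Big(-\frac{|I|}{4K^{2d}\tau_n}\Big).
\]
Since $h<1$, the ratio $|I|/\tau_n$ grows exponentially in $n$. Let $\bar x$ range over a minimal $r_{n+1}$-net of $\XX$. The number of pairs $(I,\bar x)$ grows only exponentially. By the Borel--Cantelli lemma, almost surely, for every $K$ and all large $n$, we have $\int_IR_t\,dt\le(C_d+3)|I|$ for all these pairs.

Now let $x$ be any path with Lipschitz constant $L'$. On each $I$ it stays within $(L'T+1)r_{n+1}$ of one point of the net. So for large $n$,
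\[
\int_0^TK^d\kappa_n(\Gamma_t,W_t)\,dt\le e^{2L(L'T+1)}(C_d+3)T .
\]
This bound does not depend on $K$, and \eqref{eq:tele} with $s=d$ gives $|B|=0$.

\vspace{2mm}
\noindent\emph{Step 3: proof of (ii) when $(d-1)h<1$.} Fix $s$ with $d-1<s<\min(d,1/h)$. For large $n$, divide $[0,T]$ into equal intervals $J$ of length between $r_n^{1/h}/2$ and $r_n^{1/h}\le r_{n+1}$. Let $t_J$ be the left endpoint of $J$ and put $D_J=\sup_J|W_t-W_{t_J}|/r_n$. By \eqref{eq:ratio} with $G=\Gamma_{t_J}$ and $\zeta=W_{t_J}$,
\[
\kappa_n(\Gamma_t,W_t)\le e^{2L+2D_J}F(W_t)\qquad(t\in J),
\]
where $F(\xi)$ is the integral in \eqref{eq:ratio}.

Partition $\R^d$ into cubes $Q$ of side $r_{n+1}$. Let $\sigma_J(t)$ be the fraction of $J$ that $W$ spends in the cube containing $W_t$. Then
\[
\frac1{|J|}\int_J\frac{F(W_t)}{\sigma_J(t)}\,dt\le\sum_Q\sup_QF\le C_d .
\]
Since $\log(1+abc)\le\log a+b+c$ for $a\ge1$ and $b,c\ge0$, we obtain
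\[
\frac1{|J|}\int_J\log(1+K^s\kappa_n)\,dt\le2L+C_d+Z_J,\qquad Z_J:=2D_J+\frac{K^s}{|J|}\int_J\sigma_J(t)\,dt .
\]
The variable $Z_J$ does not depend on $\Gamma$. As $s<d$, we have
\[
\PP(|W_t-W_{t'}|\le\sqrt d\,r_{n+1})\le Cr_{n+1}^s|t-t'|^{-sh}.
\]
Together with $sh<1$ and self-similarity, this gives $\EE Z_J\le C$, uniformly in $K$, $n$ and $J$. By Fatou's lemma, used twice, $\liminf_K\liminf_N\frac1N\sum_{n<N}\sum_J|J|Z_J$ is almost surely finite. On this event \eqref{eq:tele} gives $|B|=0$ for every $\Gamma$.

\vspace{2mm}
\noindent\emph{Step 4: proof of (ii) when $(d-1)h=1$.} Here $d\ge3$ and $dh>1$. Extend $W$ to all of $\R$, and let $\sigma$ be its occupation measure over $[0,T]$. Write $\mathsf B(\xi,r)$ for a closed ball. We claim that for each $t$, almost surely,
\begin{equation}\label{eq:crit}
\lim_{t'\to t}\frac{|W_{t'}-W_t|}{|t'-t|}=\infty,\qquad\liminf_{r\to0}\frac{\sigma(\mathsf B(W_t,r))}{r^{d-1}}=0 .
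\end{equation}
A sharper form of the second fact is in \cite{Xi}. We give short proofs of both.

Choose $h'<h$ with $d(1-h)+1-1/h'>0$. For $\tau=2^{-n}$, take a grid of mesh $\tau^{1/h'}$ in $\{\tau\le|t'-t|\le2\tau\}$. The probability that $|W_{t'}-W_t|\le n\tau$ at some grid point is at most $C\tau^{1-1/h'}(n\tau^{1-h})^d$, which is summable. Since $W$ is locally $h'$-H\"older, the first limit follows.

For the second, put $\Theta_r=r^{-1/h}\int_\R\one_{|W_{t+u}-W_t|\le r}\,du$. The scaling of $W$ preserves its law, and it is mixing because the Gaussian correlations between distant scales tend to zero. So $(\Theta_{2^{-n}})$ is stationary and ergodic, and it suffices to show that $\PP(\Theta_1<\epsilon)>0$ for all $\epsilon>0$. We may take $t=0$. If $k$ is the covariance function of one component, then $\psi(u)=k(u,1)e_1+k(u,-1)e_2$ lies in the Cameron--Martin space and vanishes only at $u=0$. By dominated convergence, with bound $\min(1,C|u|^{-dh})$, the expectation of $\Theta_1$ computed for $W+b\psi$ tends to $0$ as $b\to\infty$. The laws of $W$ and $W+b\psi$ are equivalent, so the claim follows.

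By Fubini's theorem, almost surely \eqref{eq:crit} holds for a.e.\ $t$. Fix such a path and suppose that $|B|>0$ for some $\Gamma$. The first limit gives a set $B'\subset B$ of positive measure on which $2L|t-t'|\le|W_t-W_{t'}|$. Writing $W_t=\Gamma(t,y_t)$, we get $|W_t-W_{t'}|\le2L|y_t-y_{t'}|$ on $B'$. So $y_t\mapsto W_t$ extends to a Lipschitz map on $Y$. The image $\varsigma$ of Lebesgue measure under this map satisfies $\varsigma(\mathsf B(W_t,r))\ge cr^{d-1}$ for $t\in B'$ and $r\le1$. By Besicovitch's differentiation theorem, $\varsigma(\mathsf B(\xi,r))/\sigma(\mathsf B(\xi,r))$ has a finite limit for $\sigma$-a.e.\ $\xi$. This contradicts the second part of \eqref{eq:crit}.\qed

\subsection{Proof of Lemma \ref{le:flat}}
Sets of small box dimension are known to be covered by Lipschitz images of cubes, see \cite{BK}. Here we must also control all the preimages. Cubes have sides parallel to the axes, and a homothety is a positive dilation followed by a translation.

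\vspace{2mm}
\noindent\emph{Step 1: moving cubes.} Let $b\ge2$, and let $(R_k)$ and $(R'_k)$ be two families of equally many closed cubes in the unit cube. Assume that within each family the sides, the mutual distances and the distances to the boundary are at least $1/b$. We claim that some homeomorphism of the unit cube fixes the boundary, maps each $R_k$ onto $R_k'$ by a homothety, and has Lipschitz constant at most $b^{C_d}$.

Choose points $\xi_k$, $\xi'_k$ independently and uniformly in the concentric cubes of half the size of $R_k$, $R_k'$. Each point $(1-u)\xi_k+u\xi'_k$ has density at most $(4b)^d$. Sampling $O(1/\delta)$ values of $u$ shows that two given segments $[\xi_k,\xi_k']$ come within distance $\delta$ with probability at most $C_db^d\delta^{d-2}$. There are at most $b^d$ segments, and $d\ge3$. So they can be chosen $\delta$-separated, with $\delta=b^{-C_d}\le1/b$.

We now compose three maps. The first is supported in disjoint neighborhoods of the $R_k$. It shrinks $R_k$ to the cube of side $\delta/(10d)$ centered at $\xi_k$, by interpolating linearly the centers and sides of the surrounding concentric cubes. The second translates each small cube to $\xi'_k$. It is supported in the $\delta/2$-neighborhoods of the segments and is piecewise linear on the lines parallel to them. The third is the inverse of the first construction for the $R'_k$. Each has a Lipschitz constant polynomial in $1/\delta$, which proves the claim.

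\vspace{2mm}
\noindent\emph{Step 2: the target cubes.} Let $\sigma$ be the normalized occupation measure of $\omega$, and fix $s\in(1/\gamma,d-1)$. Put $b_j=(j+j_0)^2$, $r_0=1$ and $r_j=r_{j-1}/b_j$. Consider the nested grids of half-open cubes of sides $r_j$, all shifted by one uniform random vector in $[0,1)^d$. The \emph{core} $Q^\circ$ of a cube of level $j$ is the closed concentric cube of side $r_j-2r_{j+1}$. At each level $j$ we discard:
\begin{itemize}
\item the points outside the cores, of expected mass at most $2d/b_{j+1}$;
\item the children $Q'$ of each $Q$ with $\sigma(Q')<b_{j+1}^{-d-1}\sigma(Q)$, of total mass at most $1/b_{j+1}$;
\item the cubes with $\sigma(Q)<cr_j^s$, of total mass at most $Ccr_j^{s-1/\gamma}$, since $\omega$ meets at most $Cr_j^{-1/\gamma}$ cubes.
\end{itemize}
For $j_0$ large, $c$ small and a suitable shift, the total discarded mass is less than $1$. Let $S$ be the remaining set inside one cube of level $0$, chosen so that $\sigma(S)>0$. Put $B=\omega^{-1}(S)$, and keep only the cubes which meet $S$. The cores of the children of $Q$ lie in $Q^\circ$, at distance at least $r_{j+2}$ from each other and from $\partial Q^\circ$.

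\vspace{2mm}
\noindent\emph{Step 3: the source cubes.} To a cube $Q$ of level $j$ we attach a closed cube $R_Q$, centered on $P=\R^{d-1}\times\{0\}$, of side
\[
\lambda_Q=\lambda_0\,4^{-j}\sigma(Q)^{1/(d-1)} .
\]
Here $\lambda_0$ is chosen so that, at level $0$, $R_Q$ is a translate of $Q^\circ$. The children of $Q$ satisfy $\sum_{Q'}(4\lambda_{Q'})^{d-1}\le\lambda_Q^{d-1}$. We can therefore pack into $R_Q\cap P$, in decreasing order of size, dyadic subcubes with sides in $[2\lambda_{Q'},4\lambda_{Q'})$. We center the cubes $R_{Q'}$ at their centers.

After rescaling, the families $(R_{Q'})$ in $R_Q$ and $(Q'^\circ)$ in $Q^\circ$ satisfy the hypotheses of Step 1 with $b=8b_{j+2}^2$. So there is a homeomorphism $\Psi_Q:R_Q\to Q^\circ$ which agrees on $\partial R_Q$ with the homothety between these cubes, and maps each $R_{Q'}$ onto $Q'^\circ$ by a homothety. Its Lipschitz constant is at most
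\[
\frac{r_j}{\lambda_Q}\,(8b_{j+2}^2)^{C_d}\le C\,4^j\,r_j^{1-s/(d-1)}\,b_{j+2}^{2C_d}.
\]
This is bounded in $j$, because $r_j\le(j!)^{-2}$ and $s<d-1$.

\vspace{2mm}
\noindent\emph{Step 4: the limit.} Let $\Psi_0$ be the translation taking the source cube of level $0$ to its core. Obtain $\Psi_{j+1}$ from $\Psi_j$ by replacing it with $\Psi_Q$ on each $R_Q$ of level $j$. The $\Psi_j$ are homeomorphisms of $\R^d$ with bounded Lipschitz constants, and $|\Psi_{j+1}-\Psi_j|\le\sqrt d\,r_j$. They converge to a Lipschitz map $\Psi$ with $\Psi-\mathrm{id}$ bounded. If $\xi\notin P$, then for some $j$ the point $\xi$ lies in no source cube of level $j$. So $\Psi(\xi)=\Psi_j(\xi)$ lies in the core of no retained cube of level $j$, and $\Psi(\xi)\notin S$. Since $\omega(B)\subset S$, the lemma follows.\qed

\end{document}
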